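\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\stm}[1]{\par\smallskip\noindent{\em #1} --- }
\newcommand{\eop}{\hfill$\Box$\par\smallskip}
\begin{document}
\title{A sharp criterion for restoration of isotropy on Sierpi\'nski carpets.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Sierpi\'nski carpets made of an anisotropic conductor, in which the relative size $h_k$ of the holes changes arbitrarily from one generation to the next. We prove that isotropy is restored at large scales {\em if and only if} $\sum_k h_k^2(1-h_k)=\infty$. The anisotropy decays at least exponentially in the partial sums of this series, at a universal rate. When the series converges, even weak restoration fails. This happens for fat carpets, and also for some carpets of zero density.
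\end{abstract}

Barlow, Hattori, Hattori and Watanabe \cite{L,BHHW} found that a fractal made of an anisotropic conductor tends to become isotropic at large scales, unlike a uniform medium. For the standard Sierpi\'nski carpet they proved that the effective anisotropy is eventually bounded by a universal constant. Their conjecture that it tends to $1$ was recently proved by Cao, Chen and Qiu \cite{CCQ}. In this letter we find the exact boundary between restoration and persistence of anisotropy, and we give a rate of restoration. Our family of carpets contains the standard one, and ranges from nearly uniform plates to thin wire frames.

We begin with the effect of one generation of holes, which can be estimated explicitly and already shows when restoration fails. After reviewing related work, we state the criterion and prove it. We end with a physical interpretation. As in \cite{L}, isotropy refers to the equality of the resistances in the two coordinate directions.

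\paragraph*{Resistances of non-self-similar carpets.}
Let $b_k,t_k$ ($k\ge1$) be arbitrary positive integers and $l_k=b_k+2t_k$. Let $F_0$ be the unit square. Form $F_k$ by placing copies of $F_{k-1}$ in an $l_k\times l_k$ array and leaving out the central $b_k\times b_k$ block. The standard pre-carpet has $b_k=t_k=1$. The copies of $F_k$ in $F_n$ are called {\em $k$-cells}. Put
\[
h_k=\frac{b_k}{l_k},\qquad p_k=h_k^2(1-h_k),\qquad S_n=\sum_{k=1}^np_k,\qquad
\kappa_k=\frac{2t_k}{l_k}+\frac{b_k}{2t_k}.
\]
Note that $\kappa_k(1-h_k)=1-h_k+h_k^2\in[\frac34,1]$, so that $\kappa_kp_k\le h_k^2\le\frac43\kappa_kp_k$.

For $r>0$ the energy of a potential $u$ is
\[
\E(u)=\int (u_x^2+r^{-1}u_y^2)\,dx\,dy .
\]
We write $\E(u,v)$ for the bilinear form and $\E_D$ for the integral over a set $D$. The conductance $1/R^x_k(r)$ is the least energy of an $H^1$ function on $F_k$ equal to $0$ on the left side and $1$ on the right side. Call the minimizer $U^x_k$. Define $R^y_k(r)$ and $U^y_k$ in the same way from the bottom and top sides. The effective anisotropy is
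\[
H_k(r)=R^y_k(r)/R^x_k(r).
\]
We have $H_0(r)=r$ and $H_k(1/r)=1/H_k(r)$. Comparison with $r=1$ gives $|\log H_k(r)|\le|\log r|$.

Dually, by Thomson's principle, $R^y_k$ is the minimum of $\E^*(\psi)=\int(r\psi_x^2+\psi_y^2)$ over stream functions $\psi$ that equal $0$ on the left side, equal $1$ on the right side, and are constant on the boundary of each hole. Call the minimizer $\Psi^x_k$. Its analogue $\Psi^y_k$, which goes from $0$ on the bottom to $1$ on the top, has $\E^*(\Psi^y_k)=R^x_k$.

By {\em coordinates} on $F_k$ we mean a pair $G=(G^x,G^y)$ of continuous $H^1$ functions with values in $[0,1]$, with the boundary values just prescribed, such that $G^x$ is even in $y$ and $G^y$ is even in $x$. Parities and reflections always refer to the two midlines of a cell. Both $U_k$ and $\Psi_k$ are coordinates. Given a union of $k$-cells, replace each cell by a unit square, and let $\phi$ be a Lipschitz function on the resulting figure. Mapping each cell to its square by $G$ defines a continuous function $\phi\circ G$. On each cell $w$,
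\begin{equation}\label{chain}
\E_w(\phi\circ G)^{1/2}\le\sup|\phi_x|\,\E(G^x)^{1/2}+\sup|\phi_y|\,\E(G^y)^{1/2},
\end{equation}
with the suprema taken over the square of $w$.

\stm{Lemma 1}
Write $R^x,R^y$ for $R^x_{k-1},R^y_{k-1}$, and omit the index $k$ from $b,t,l,h,p,\kappa$. The following hold with absolute constants $C,c>0$, as do the statements with $x$ and $y$ exchanged.
\begin{itemize}
\item[(a)] $\kappa R^y\le R^y_k\le R^y/(1-h)\le\frac43\kappa R^y$.
\item[(b)] If $M\ge1$ and $R^y\le MR^x$, then $R^y_k\ge\kappa(1+cp/M)R^y$.
\item[(c)] $R^y_k\le\kappa[R^y+Cp(R^x+R^y)]$.
\item[(d)] Let $L$ be a positive integer. If $k=1$ or $p_{k-1}\le L^{-4}$, then
\[R^y_k\le\kappa[(1+Cp/L)R^y+CL^5pR^x].\]
\end{itemize}

\noindent{\em Proof.}
Let $\phi(y)$ have slope $1/(2t)$ on $[t,t+b]$ and slope $1/l$ on the rest of $[0,l]$. Then $\phi\circ U_{k-1}$ rises by $\kappa$ and has energy $\kappa/R^y$. This is the lower bound in (a). The upper bound follows by sending the current through the $2t$ complete columns.

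(b) Put $d=\min(b,t)$. Let $\xi(x)=(1-\operatorname{dist}(x,[t,t+b])/d)_+$ if $b\le t$, and let $\xi$ be this function minus $1$ if $b>t$. Put $\zeta=\xi(x)(1-|y-t|/d)_+$. It is supported on at most $6d^2$ squares and its slopes are at most $1/d$. Hence $\E(\zeta\circ U_{k-1})\le CM/R^y$.

On each square $\zeta$ is bilinear. Since $U^x-\frac12$ is odd in $x$, the terms containing this factor are orthogonal to $U^y$. Therefore
\[
R^y\,\E(\phi\circ U_{k-1},\zeta\circ U_{k-1})=\int\phi'\zeta_y=h(\xi_1-\xi_2)\ge h/2 ,
\]
where $\xi_1$ and $\xi_2$ are the means of $\xi$ on $[t,t+b]$ and on its complement in $[0,l]$. Adding a suitable multiple of $\zeta$ to $\phi$ thus lowers the energy by $ch^2/(MR^y)$, without changing the values on the top and bottom. As $h^2\ge\kappa p$, (b) follows.

(c) and (d). We choose two piecewise linear functions $\psi_0(x),\psi_1(x)$ rising from $0$ to $1$ on $[0,l]$.
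\begin{itemize}
\item If $b\le t$, put $\nu=\min(Lb,t)$ and $\psi_0'=1/l$. Let $\psi_1'$ be $0$ on $[t,t+b]$, be $(1+b/(2\nu))/l$ on the $\nu$ columns on either side of this interval, and be $1/l$ elsewhere.
\item If $b>t$, so that $h>1/3$, put $\nu=\min(Lt,l/2)$. Let $\psi_0'=1/(2\nu)$ within distance $\nu$ of the ends and $\psi_1'=1/(2t)$ within distance $t$ of the ends. Elsewhere the slopes vanish.
\end{itemize}
In both cases $\psi_0=\psi_1$ outside at most $3Ld$ columns, and direct calculation gives
\[
2t\int\psi_0'^2+b\int\psi_1'^2\le\kappa+\frac{9h^2}{L},\qquad
\psi_0',\psi_1'\le\frac{2h}{d},\qquad|\psi_1-\psi_0|\le2h .
\]

Let $\eta:F_k\to[0,1]$ equal $1$ on the $b$ middle rows, fall to $0$ across two adjoining horizontal strips, and vanish elsewhere. We take it to be the same in every column and constant on the boundary of each hole. Let $E_1$ and $E_2$ be the $\E^*$-energies of $\Psi^x_{k-1}$ and of $\eta$ in the part of the strips lying in one column. The stream function $(1-\eta)\,\psi_0\circ\Psi_{k-1}+\eta\,\psi_1\circ\Psi_{k-1}$ is admissible, so
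\begin{equation}\label{flow}
R^y_k\le(\kappa+9h^2/L)R^y+24Lh^2(E_1/d+dE_2).
\end{equation}
Suppose each strip consists of $m\le d$ rows, and $\eta$ is there a linear function of $y$ composed with $\Psi_{k-1}$. Then $E_1=2mR^y$ and $E_2=2R^x/m$. The choice $m=d$, $L=1$ gives (c). Put $\delta=L^{-2}$. If $\delta d\ge1$, the choice $m=\lfloor\delta d\rfloor$ gives (d).

If $\delta d<1$, then (d) follows from (\ref{flow}) once we find strips with
\[
E_1\le C\delta(R^x+R^y),\qquad E_2\le CR^x/\delta .
\]
For $k=1$, use a linear ramp of height $\delta$. For $k\ge2$, use the preceding construction with $m=\lceil\delta t_{k-1}\rceil$ rows of $(k-2)$-cells. Then $E_2=2l_{k-1}R^x_{k-2}/m\le CR^x/\delta$ by (a).

To bound $E_1$, note that a unit current crossing a row of $N$ such cells dissipates at least $R^y_{k-2}/N$ in it. Over all rows of $F_{k-1}$ these lower bounds add up to $\kappa_{k-1}R^y_{k-2}$. Hence, by (a) and (c),
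\[
\frac{E_1}2\le\frac{m}{l_{k-1}}R^y_{k-2}+(R^y-\kappa_{k-1}R^y_{k-2})
\le\Big(\delta+\frac1{l_{k-1}}\Big)R^y+Cp_{k-1}(R^x+R^y).
\]
This suffices, because $l_{k-1}^{-2}\le2p_{k-1}\le2\delta^2$.\eop

Parts (a) and (c) give $H_k\ge\frac34H_{k-1}$ and $1+H_k^{-1}\le(1+Cp_k)(1+H_{k-1}^{-1})$. Thus, for $0\le m\le n$,
\begin{equation}\label{persist}
1+H_n(r)^{-1}\le\big(1+(4/3)^m/r\big)\,e^{C(S_n-S_m)} .
\end{equation}
Letting $n$, then $r$, and then $m$ tend to infinity, we obtain
\begin{equation}\label{fail}
\sum_kp_k<\infty\quad\Longrightarrow\quad\lim_{r\to\infty}\liminf_{n\to\infty}H_n(r)=\infty .
\end{equation}

\paragraph*{Related results on gaskets and carpets.}
On gaskets the renormalization map is finite dimensional. Restoration of isotropy is known there \cite{Koz,L}, including for scale-irregular gaskets \cite{Hat}.

For carpets the closest work is \cite{CCQ}. It proves $H_n(r)\to1$ on the standard carpet, together with convergence of the diffusions, by extending the uniqueness theorem of \cite{BBKT} to subsequential limits. That argument rests on self-similarity and heat kernel estimates, and gives no rate. Random weights on self-similar carpets are treated in \cite{CC2}. The carpets with $b_k=1$ were studied by Mackay, Tyson and Wildrick \cite{MTW} in connection with Poincar\'e inequalities.

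Our proof uses none of these theorems, but it borrows several methods. Gluing optimal potentials and currents, as above, follows \cite{BB,BHHW}. Nets of reflected curves are used in \cite{BK}. Decay of energy near cell boundaries was proved for self-similar carpets in \cite{HK,CC1}. The study of an extremal difference of two forms comes from \cite{BBKT,CCQ}. The weighted norm in our final step is modelled on the proof of Harris' theorem in \cite{HM}.

\paragraph*{Criterion for restoration of isotropy.}
Our main result shows that (\ref{fail}) is the only obstruction.

\stm{Theorem 1}
There is an absolute constant $c>0$, and for each $r>0$ a constant $C(r)$, such that for all sequences $(b_k,t_k)$ and all $n$,
\begin{equation}\label{main}
|\log H_n(r)|\le C(r)\exp\Big(-c\sum_{k=1}^nh_k^2(1-h_k)\Big).
\end{equation}
For a given sequence the following are equivalent.
\begin{itemize}
\item[(i)] Strong restoration: $H_n(r)\to1$ for every $r>0$.
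\item[(ii)] Weak restoration: there is a constant $C$ such that, for every $r>0$, we have $1/C\le H_n(r)\le C$ for all large $n$.
\item[(iii)] $\sum_kh_k^2(1-h_k)=\infty$.
\end{itemize}

No bound on the ratios $l_k$ is assumed. On the standard carpet, (\ref{main}) is exponential convergence in $n$.

If $h_k\le h<1$ for all $k$, then (\ref{main}) bounds $|\log H_n(r)|$ by $C(r)\varphi_n^{c(1-h)^2}$, where $\varphi_n=\prod_{k\le n}(1-h_k^2)$ is the area fraction of $F_n$. In this case isotropy is restored exactly when $\varphi_n\to0$. For instance, with $b_k=1$ and $t_k=\lceil k^\alpha\rceil$, it is restored exactly when $\alpha\le1/2$.

In general, vanishing density is not enough. With $t_k=1$ and $b_k=\lceil k^\alpha\rceil$ we always have $\varphi_n\to0$, but isotropy is restored exactly when $\alpha\le1$.

\paragraph*{Plan of the proof.}
Let $Q(u)=\int r^{-1}u_y^2$ be the part of the energy due to vertical currents. Put $q^x_n=Q(U^x_n)/\E(U^x_n)$ and $q^y_n=Q(U^y_n)/\E(U^y_n)$. Each conductance is a minimum of affine functions of $1/r$ with a unique minimizer, so
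\begin{equation}\label{der}
r\frac{d}{dr}\log H_n(r)=q^y_n-q^x_n .
\end{equation}
We must therefore show that the vertical share of the energy forgets the direction of the applied voltage.

\stm{Theorem 2}
Suppose $1/M\le H_k(r)\le M$ for $k_0\le k\le n$. Then
\[|q^y_n-q^x_n|\le Ce^{-c(S_n-S_{k_0})},\]
where $C,c>0$ depend only on $M$.
\smallskip

To deduce (\ref{main}) we may assume $r>1$. Apply Theorem 2 with $M=r$ and $k_0=0$ to each $r'\in[1,r]$, and integrate (\ref{der}) from $H_k(1)=1$. This gives a number $S(r)$ such that $\frac12\le H_k(r')\le2$ whenever $S_k\ge S(r)$ and $r'\in[1,r]$.

If $S_n<S(r)$, then (\ref{main}) follows from $|\log H_n|\le\log r$. Otherwise let $k_0$ be the first index with $S_{k_0}\ge S(r)$, so that $S_{k_0}\le S(r)+1$. Applying Theorem 2 with $M=2$ and integrating again gives (\ref{main}) with an absolute $c$. Thus (iii) implies (i). Clearly (i) implies (ii), and (ii) implies (iii) by (\ref{fail}).

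The proof of Theorem 2 has three parts. First we obtain regularity estimates that are uniform in the sequence. Next we show that the holes force a harmonic function to vary in both directions. Finally we show that two such functions cannot be orthogonal at small scales, which makes the range of $Q/\E$ contract.

From now on all levels are at least $k_0$, and constants depend only on $M$ unless stated otherwise. We put $\sigma_i=1/R^y_i$, which decreases in $i$.

\paragraph*{Harmonic functions on cells.}
Call $u\in H^1(F_n)$ {\em harmonic} if $\E(u,\phi)=0$ for all $\phi$ vanishing on the four outer sides. Away from these sides, $u$ is continuous, is smooth except at corners of holes, and obeys the maximum principle. Reflections of $u$ and its restrictions to cells are harmonic.

For an $i$-cell $w$, let $w^{(s)}$ be the union of the $i$-cells in the $(2s+1)\times(2s+1)$ block of grid squares centered at $w$. Put $w^*=w^{(6)}$. We call $w$ {\em inner} if the block of $w^*$ does not meet the outer sides of $F_n$. Subcells of inner cells are inner.

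The cells of any square block are connected through common sides. Indeed, a path can be diverted around each hole, because the cells surrounding a hole are all present and form a square ring, which meets a square block in a connected set.

By (\ref{chain}), there is a cutoff function of the form $\zeta\circ U_i$ that equals $1$ on $w^{(s)}$, vanishes off $w^{(s+1)}$, and has energy at most $C_s\sigma_i$.

\stm{Lemma 2}
Let $u$ be harmonic on $F_n$. If $w$ is an $i$-cell and the block of $w^{(1)}$ avoids the outer sides, then
\begin{equation}\label{osc}
\sigma_i(\osc_wu)^2\le C\E_{w^{(1)}}(u),\qquad
\E_w(u)\le C\sigma_i(\osc_{w^{(1)}}u)^2 .
\end{equation}
There is $\theta<1$ such that, if $w$ is inner and $w'\subset w^{(2)}$ is an $(i-m)$-cell, then
\begin{equation}\label{hol}
\osc_{w'}u\le C\theta^m(\E_{w^*}(u)/\sigma_i)^{1/2}.
\end{equation}

\noindent{\em Proof.}
Translate $(u_x^2+u_y^2/r)^{1/2}$ from each cell of $w^{(1)}$ to $F_i$. Let $\varrho$ be the sum of these functions and their reflections. Put $ds^2=dx^2+r\,dy^2$. By the identity between extremal length and resistance \cite{Ahl}, the infimum of $(\int\varrho\,ds)^2$ over left-right crossings of $F_i$ is at most $R^x_i\int\varrho^2dx\,dy$. So there are a left-right crossing and a bottom-top crossing with $(\int\varrho\,ds)^2\le C\E_{w^{(1)}}(u)/\sigma_i$.

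Draw both curves and their reflections in every cell of $w^{(1)}$. This net is connected, since horizontal crossings meet vertical ones, and the nets in adjacent cells are mirror images. Hence the oscillation of $u$ on the net is at most the sum of the two integrals. If drawn in all nine squares, the curves would traverse each row and column of the block. So every path in $F_n$ from $w$ to the edge of the block meets the net. The maximum principle now gives the first inequality in (\ref{osc}). The second is Caccioppoli's inequality with the cutoff above.

If $u>0$ on $w^{(3)}$, test the equation with $\chi^2/u$, where $\chi$ is the cutoff for $w^{(2)}$. This gives $\E_{w^{(2)}}(\log u)\le C\sigma_i$. The net argument applies to $\log u$ and yields $\max u\le C\min u$ on $w^{(1)}$. As usual, this Harnack inequality implies $\osc_{w^{(1)}}u\le\theta\osc_{w^{(3)}}u$ for harmonic $u$ of any sign. An $(i-1)$-cell $w'\subset w$ has $w'^{(3)}\subset w^{(1)}$, because $l_i\ge3$. We can therefore iterate, and (\ref{osc}) bounds the initial oscillation. This proves (\ref{hol}).\eop

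Let $B_i(u)$ be the energy of $u$ in the $i$-cells touching the outer sides of $F_n$, with $B_i(u)=\E(u)$ for $i\ge n$. For a constant $\tau>1$ chosen in the next proof, define
\[
W(u)=\sum_{i=k_0}^n\tau^{n-i}B_i(u).
\]
This quadratic form penalizes concentration of energy at the boundary. It is invariant under reflections, and $W\ge\E$. We define it in the same way on every $F_k$.

\stm{Lemma 3}
There are $\tau>1$ and $C_0\ge1$ such that, for harmonic $u$ on $F_n$ and $k\le n$,
\begin{equation}\label{drift}
\sum_{k\text{-cells }w}W(u|_w)\le C_0\E(u)+C_0\tau^{k-n}W(u).
\end{equation}
Moreover $W(u)\le C_0\E(u)$ for $u=U^x_n$ and $u=U^y_n$.
\smallskip

\noindent{\em Proof.}
Let $w$ be an inner $i$-cell and $m\ge3$. Let $Z$ be the union of the $(i-m)$-cells touching the grid lines of level $i$. We claim that
\begin{equation}\label{loc}
\E_w(u)\le C(4/3)^m\E_{w^*\setminus Z}(u)+C\theta^{2m}\E_{w^*}(u).
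\end{equation}
An $i$-cell has $N=\prod l_a$ rows of level $i-m$, of which $N'=\prod 2t_a\ge8$ are complete; the products run over $i-m<a\le i$. Lemma 1(a) gives
\begin{equation}\label{rows}
N/N'\le(4/3)^m\sigma_{i-m}/\sigma_i .
\end{equation}

Take a complete row other than the first two and last two, together with the column of the same index, and repeat them in every cell of $w^{(2)}$. The resulting net is connected and meets every path from $w^{(1)}$ to the edge of the block of $w^{(2)}$. So $\osc_{w^{(1)}}u$ is at most the sum of $\osc_{w'}u$ over the $(i-m)$-cells $w'$ of the net.

For at most $200$ of these cells, $w'^{(1)}$ contains a cell of $Z$, and for them we use (\ref{hol}). For the others we use (\ref{osc}) and Cauchy--Schwarz, and average over the at least $N'/2$ choices of the row. For some choice, the square of their total contribution is at most $CN\E_{w^*\setminus Z}(u)/(N'\sigma_{i-m})$. Now (\ref{rows}) and the second part of (\ref{osc}) give (\ref{loc}).

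Let $e_i$ be the energy in the $i$-cells touching the grid lines of level $k$, with $e_i=\E(u)$ for $i\ge k$. For $i\le k$, sum (\ref{loc}) over the inner cells among these. The sets $w^*$ have bounded overlap, and an $(i+2)$-cell is at least nine $i$-cells wide. So for a fixed large $m$,
\[
e_{i-m}\le e_i\le B_{i+2}+C'(e_{i+2}-e_{i-m})+\tfrac12e_{i+2}.
\]
Hence $e_a\le\vartheta e_{a+m+2}+B_{a+m+2}$ for $k_0\le a\le k-m$, where $\vartheta=(C'+\frac12)/(C'+1)$.

Choose $\tau>1$ with $\vartheta\tau^{m+2}<1$. Multiply by $\tau^{k-a}$, sum over $a$, and use $e_a\le\E(u)$ for the remaining indices. This gives (\ref{drift}), whose left side equals $\sum_{a=k_0}^k\tau^{k-a}e_a$.

By reflection, $U^x_n$ and $U^y_n$ extend harmonically to the periodic tiling of the plane by $F_n$, with periodic energy density. There (\ref{loc}) holds for every cell, so the same argument applies with $k=n$ and without the terms $B_i$.\eop

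Given a level $i$, let $\tilde u_i$ be the function on the unit squares representing the inner $i$-cells that interpolates the corner values of $u$ bilinearly.

\stm{Lemma 4}
Let $G$ be coordinates on $F_i$ with $\E(G^x)+\E(G^y)\le D\sigma_i$, and let $u$ be harmonic on $F_n$. Then
\[
\Big|\E(u)-\sum_{\text{inner }i\text{-cells }w}\E_w(u,\tilde u_i\circ G)\Big|\le C_D\,\tau^{i-n}W(u).
\]

\noindent{\em Proof.}
Put $g=\tilde u_i\circ G$. Let $\chi=\zeta\circ U_i$, where $\zeta$ is bilinear on each square, is $0$ at the corners of non-inner cells, and is $1$ at all other corners. Since $\E(u,\chi(u-g))=0$, the difference to be estimated equals
\[
\sum_{w\text{ not inner}}\E_w(u)+\sum_{w\text{ inner}}\E_w\big(u,(1-\chi)(u-g)\big).
\]
On an inner cell $|u-g|\le\osc_wu$. So each term of the second sum is at most $C_D\E_{w^{(1)}}(u)$ in absolute value, by (\ref{chain}) and (\ref{osc}). It vanishes unless $w$ touches a non-inner cell. The total is thus at most $C_DB_{i+2}(u)$.\eop

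\paragraph*{Deflection by the holes.}
Lemma 1(b) says that the true resistance grows by a factor larger than $\kappa_k$ in each generation. A function that is nearly constant along horizontal lines behaves as in a strongly anisotropic medium, where the factor is almost exactly $\kappa_k$. We exploit this discrepancy.

\stm{Lemma 5}
For each $\epsilon\in(0,1)$ there are $K\ge1$ and $T\in(0,1)$ with the following property. For every sequence $(b_k,t_k)_{k\le n}$ with $n=1$ or $S_n\le T$,
\[
R^y_n(K)\le K\kappa_*(1+\epsilon S_n),\qquad R^x_n(K)\le\epsilon K\kappa_*,\qquad
\text{where }\kappa_*=\kappa_1\cdots\kappa_n .
\]

\noindent{\em Proof.}
By (\ref{persist}), $H_k(K)^{-1}\le\epsilon':=(1+1/K)e^{CT}-1$ whenever $S_k\le T$. Choose $L$ large. Then choose $T\le L^{-4}$ and $1/K$ so small that $C/L+CL^5\epsilon'\le\epsilon/2$ and $\epsilon'\le\epsilon/2$. Lemma 1(d) gives $R^y_n\le K\kappa_*e^{\epsilon S_n/2}$, which proves the first bound. If $S_n\le T$, the second follows from $R^x_n\le\epsilon'R^y_n$. If $n=1$, it follows from $R^x_1\le\frac43\kappa_1$.\eop

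Let $v$ be harmonic on $F_n$. For an inner cell $w$, let $x_w$ be the larger of the oscillations of $v$ on its two horizontal sides. Define $y_w$ likewise from the vertical sides. Summing over inner $j$-cells, put
\[
X_j^2=\sigma_j\sum x_w^2,\qquad Y_j^2=\sigma_j\sum y_w^2 .
\]

\stm{Lemma 6}
For each $A$ there are $T,c_1>0$ and $m_0$ with the following property. Suppose $\E(v)=1$, $W(v)\le A$, $n'\le n-m_0$ and $S_{n'}-S_{k'}\ge T$. Then $\min(X_j,Y_j)\ge c_1$ for some $j\in[k',n']$.
\smallskip

\noindent{\em Proof.}
Let $c_0=c/M$ be the constant of Lemma 1(b). Take $K,T$ from Lemma 5 with $\epsilon=\min(c_0/2,1/(4M))$. There are levels $k'\le j<J\le n'$ such that $P=S_J-S_j\ge T/2$ and either $J=j+1$ or $P\le T$. With $\kappa_*=\kappa_{j+1}\cdots\kappa_J$, Lemma 1(b) gives
\begin{equation}\label{gain}
\kappa_*\sigma_J\le\sigma_j/(1+c_0P).
\end{equation}

For an inner $i$-cell $w$, let $\Delta_w$ be the distance between the ranges of $v$ on its top and bottom sides. Define $\Delta'_w$ likewise from its left and right sides. Truncation shows that $\sigma_i\Delta_w^2\le\E_w(v)$. On the square of $w$,
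\begin{equation}\label{slopes}
|\partial_x\tilde v_i|\le x_w,\qquad|\partial_y\tilde v_i|\le\Delta_w+2x_w ,
\end{equation}
and symmetrically with $y_w$ and $\Delta'_w$. Hence
\[
I:=\Big(\sigma_j\int K(\partial_x\tilde v_j)^2+(\partial_y\tilde v_j)^2\Big)^{1/2}\le1+CX_j .
\]

The squares representing the $j$-cells of an inner $J$-cell form the carpet generated by $(b_a,t_a)_{j<a\le J}$. On each side of this carpet, the range of $\tilde v_j$ is contained in the range of $v$ on the corresponding side. Apply Lemma 5 to it, sum over inner $J$-cells, and use (\ref{gain}):
\[
\sigma_J\sum\Delta_w^2\le\frac{1+\epsilon P}{1+c_0P}\,I^2\le\rho^2I^2,\qquad
\frac1{R^x_J}\sum\Delta_w'^2\le M\epsilon I^2\le\rho^2I^2 .
\]
Here $\rho\in[\frac12,1)$ depends only on $c_0$ and $T$.

Let $g=\tilde v_J\circ U_J$ on the inner $J$-cells. By (\ref{chain}) and (\ref{slopes}),
\[
\E(g)^{1/2}\le\rho I+C\min(X_J,Y_J).
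\]
On the other hand, Lemma 4 and Cauchy--Schwarz give $\E(g)^{1/2}\ge1-CA\tau^{-m_0}\ge(1+\rho)/2$ for large $m_0$. Thus $X_j+\min(X_J,Y_J)$ is bounded below by a positive constant. Exchanging $x$ and $y$ gives the same for $Y_j+\min(X_J,Y_J)$. So one of the levels $j,J$ has the required property.\eop

\paragraph*{Loss of memory.}
The next lemma says that the pieces of two harmonic functions cannot lie in two nearly orthogonal classes.

\stm{Lemma 7}
For each $A$ there are $T_0,\gamma>0$ with the following property. Let $S_n-S_k\ge T_0$. Let $\|\cdot\|_+$ and $\|\cdot\|_-$ be reflection invariant seminorms on the harmonic functions on $F_k$, with $\|u\|_\pm^2\ge\E(u)$ and
\begin{equation}\label{orth}
|\E(u,u')|\le\gamma\|u\|_+\|u'\|_-\quad\text{for all }u,u'.
\end{equation}
Then there are no harmonic functions $v,f$ on $F_n$ with
\[
\E(v)=\E(f)=1,\quad W(v),W(f)\le A,\quad
\sum_w\|v|_w\|_+^2\le A,\quad\sum_w\|f|_w\|_-^2\le A,
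\]
where the sums run over the $k$-cells.
\smallskip

\noindent{\em Proof.}
Suppose that $v,f$ exist. We build coordinates from pieces of $v$ and use them to interpolate $f$. Constants may now depend on $A$. For a union $D$ of $k$-cells, let $\mu_+(D)$ and $\mu_-(D)$ be the parts of the last two sums coming from $D$.

Take $T_0=T+m_0+m_1+m_2$, with integers $m_1,m_2$ chosen below; we may also enlarge $m_0$ without changing $c_1$. Since $p_a<1$, Lemma 6 gives a level $j\in[k+m_1+m_2,\,n-m_0]$ with $X_j,Y_j\ge c_1$. Put $i=j-m_1$.

{\em Step 1: a good row.}
We have $\sum\mu_+(w^*)\le CA$, summed over inner $j$-cells. So one of them satisfies $x_w>0$ and $\mu_+(w^*)\le C\sigma_jx_w^2$. Say $x_w$ is attained on its bottom side. After multiplying $v$ by a constant, we have $\mu_+(w^*)\le C\sigma_j$ and $v(z_2)-v(z_1)=1$ for two points of that side, with $z_1$ to the left of $z_2$.

Let $\delta>0$ be small. Select a row of $i$-cells in $w$ as follows: for $a=j,j-1,\dots,i+1$, choose one of the lowest $\lceil\delta t_a\rceil$ rows of $(a-1)$-cells inside the row already chosen. All rows obtained in this way are complete, and there are at least $\prod\delta t_a$ of them. Each has $N=\prod l_a$ cells. By averaging and (\ref{rows}), one of them satisfies
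\begin{equation}\label{goodrow}
\Big(\sum_{w'\text{ in the row}}\mu_+(w'^*)^{1/2}\Big)^2\le N\sum_{w'\text{ in the row}}\mu_+(w'^*)\le C(3/\delta)^{m_1}\sigma_i .
\end{equation}

For $z=z_1,z_2$, fix an $i$-cell of $w$ containing $z$, and let $w_z$ be the cell of our row in the same column. We claim that $|v-v(z)|\le1/8$ on $w_z$ if $m_1$ is large and $\delta$ is small. If $\delta t_a\le1$ for all $a$, then $z\in w_z$ and the claim follows from (\ref{hol}).

Otherwise let $a$ be the highest of the levels with $\delta t_a>1$. Consider the square rings of $(a-1)$-cells of radius $s$, for $\delta t_a\le s<t_a$, around the $(a-1)$-cell containing the fixed cell. Each ring encloses $z$ and $w_z$ and has at most $8s$ cells. It avoids the holes of generation $a$. It meets at most one hole of a later generation, which is wider than the ring, so it is connected.

Let $O_s$ be the sum of the oscillations of $v$ on the cells of the ring. By (\ref{osc}) and $\sigma_{a-1}\ge\sigma_j$, we have $\sum_sO_s^2/s\le C$. So $O_s^2\le C/\log(1/(2\delta))$ for some $s$, and the maximum principle proves the claim. We now fix $m_1$ and $\delta$.

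{\em Step 2: coordinates.}
Translate to $F_i$ the restrictions of $v$ to the cells of the row from $w_{z_1}$ to $w_{z_2}$, and add them. Let $V^x$ be the part of this sum that is odd in $x$ and even in $y$. It is harmonic. Its boundary values telescope, so $V^x\ge3/8$ on the right side and $V^x\le-3/8$ on the left side. By reflection invariance, (\ref{goodrow}) and (\ref{hol}),
\begin{equation}\label{V}
\sum_{k\text{-cells }w'}\|V^x|_{w'}\|_+^2\le C\sigma_i,\qquad
\osc_{w'}V^x\le C\theta^{m_2}\quad\text{for every $k$-cell }w' .
\end{equation}

Since $Y_j\ge c_1$, the same construction with columns gives $V^y$ on the same $F_i$. Fix a smooth $\phi:\mathbb R\to[0,1]$ equal to $0$ below $-3/8$ and to $1$ above $3/8$. Then $G=(\phi(V^x),\phi(V^y))$ are coordinates of energy at most $C\sigma_i$. None of these constants depends on $m_0$, $m_2$ or $\gamma$.

{\em Step 3: pairing with $f$.}
Let $g=\tilde f_i\circ G$. For large $m_0$, Lemma 4 gives $\sum_w\E_w(f,g)\ge1/2$, summed over inner $i$-cells. On such a cell,
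\[\nabla g=\alpha^x\nabla V^x+\alpha^y\nabla V^y,\]
where $\alpha^x,\alpha^y$ are functions of $(V^x,V^y)$ whose sizes and Lipschitz constants are at most $C\osc_wf$.

Replace $\alpha^x,\alpha^y$ on each $k$-cell by one of their values there. Estimate the main term by (\ref{orth}) and the error by the oscillation bound in (\ref{V}). Cauchy--Schwarz, (\ref{V}) and (\ref{osc}) give
\[
|\E_w(f,g)|\le C(\gamma+\theta^{m_2})(\osc_wf)\,\sigma_i^{1/2}\mu_-(w)^{1/2}
\le C(\gamma+\theta^{m_2})\,\mu_-(w^{(1)}).
\]
Summing yields $1/2\le C(\gamma+\theta^{m_2})$, which is false for large $m_2$ and small $\gamma$.\eop

\noindent{\em Proof of Theorem 2.}
Take $T_0,\gamma$ from Lemma 7 with $A=16C_0$. Enlarge $T_0$ so that $C_0\tau^{-T_0}\le1/4$. Fix $\beta>0$ with $3\sqrt\beta\le\gamma$ and $C_0\beta\le1/2$, and put $\mathcal N=\E+\beta W$.

Say that level $k$ has {\em width} $\omega>0$ if there is a number $\lambda$ such that
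\[
|Q(u)-\lambda\E(u)|\le\omega\,\mathcal N(u)\quad\text{for all harmonic $u$ on }F_k .
\]
Level $k_0$ has width $1$. We claim that if level $k$ has width $\omega$ and $S_n-S_k\ge T_0$, then level $n$ has width $(1-C_0\beta)\omega$.

Put $\Phi=(Q-\lambda\E)/\omega$. The quadratic forms $D_\pm=\mathcal N\mp\Phi$ on the harmonic functions on $F_k$ are reflection invariant and satisfy $0\le D_\pm\le2\mathcal N\le4W$. Define
\[
\|u\|_\pm^2=W(u)+D_\pm(u)/\beta .
\]
We have $2\E=D_++D_--2\beta W$. Cauchy--Schwarz for these three forms gives $|\E(u,u')|\le(2\sqrt\beta+\beta)\|u\|_+\|u'\|_-$, so (\ref{orth}) holds.

For functions on $F_n$, let a bar denote the sum of a form over the $k$-cells. Since $n-k\ge T_0$, (\ref{drift}) gives $\overline W\le C_0\E+W/4$. Hence
\[
\overline{\mathcal N}\le(1+C_0\beta)\E+\beta W/4 .
\]
For at least one of the two signs,
\begin{equation}\label{alt}
\overline D_\pm(u)+\beta W(u)/4\ge4C_0\beta\,\E(u)\quad\text{for all harmonic $u$ on }F_n .
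\end{equation}
Indeed, suppose $v$ and $f$ have energy $1$ and violate (\ref{alt}) for $+$ and $-$ respectively. Each then has $W\le16C_0$, $\overline W\le5C_0$ and $\overline D_\pm/\beta\le4C_0$ for its own sign. This contradicts Lemma 7.

Suppose (\ref{alt}) holds for $+$; the other case is symmetric. The form $\Phi$ is additive over cells, so $\Phi=\overline{\mathcal N}-\overline D_+$ and $\Phi\ge-\overline{\mathcal N}$. Therefore
\[
-(1+C_0\beta)\E-\beta W/4\le\Phi\le(1-3C_0\beta)\E+\beta W/2 .
\]
It follows that $|\Phi+2C_0\beta\E|\le(1-C_0\beta)\mathcal N$ on $F_n$, which proves the claim.

Since $p_a<1$, the claim can be applied $\lfloor(S_n-S_{k_0})/(T_0+1)\rfloor$ times in succession, starting at $k_0$ and ending at $n$. If this number is zero the theorem is trivial. Otherwise level $n$ has width $Ce^{-c(S_n-S_{k_0})}$. By Lemma 3, $\mathcal N\le2\E$ for $U^x_n$ and $U^y_n$. So $q^x_n$ and $q^y_n$ both lie within $2Ce^{-c(S_n-S_{k_0})}$ of the same number $\lambda$. This proves Theorem 2, and with it Theorem 1.\eop

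\paragraph*{Discussions.}
The weight $h^2(1-h)$ has a simple intuitive meaning. Horizontal and vertical currents mix where the current has to turn. Around a small hole, the turning region carries a fraction of order $h^2$ of the dissipation. In a thin frame the current runs straight along the bars and turns only at the junctions, which carry a fraction of order $1-h$. Theorem 1 says that these fractions add up over the generations, however far apart their scales are.

The constants in (\ref{main}) do not depend on the sequence, so the estimate also applies when the generations are listed from coarse to fine inside a fixed square. This covers the carpets of \cite{MTW}, which have $b_k=1$. If such a carpet has zero area, the effective anisotropy of its approximations tends to $1$. If it has positive area, then (\ref{persist}) with $m=0$, applied to $r$ and $1/r$, shows that the anisotropy of its small cells stays close to $r$.

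We have not determined the best exponent $c$ or the growth of $C(r)$. The proof uses planarity and reflection symmetry, so it does not cover higher dimensions or randomly placed holes.

\end{document}
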